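\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\hc}{\hat{\mathbf c}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gerbe}{\mathrm{gerbe}}
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\hB}{\hspace*{\fill}$\Box$\par}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}

\title{Transgression of the index in Deligne cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
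\maketitle

\begin{abstract}
A family of Dirac operators has Chern classes in integral Deligne cohomology.
In degrees one, two and three they are the exponentiated eta invariant, the
determinant line bundle and Lott's index gerbe. Bismut-Freed and Bunke compared
the transgressions of the last two with adiabatic limits of a family over the
loop space.

We prove the transgression formula in all degrees, with no condition on the
index. In degrees congruent to two modulo four it contains a term of order two
which cannot be removed. This term corrects the formula for the index gerbe
when the spectral flow is odd.

We also give an exact formula for arbitrary bundles of spin circles. Here
transgression and adiabatic limit differ by a flat class, and the least
universal annihilator of this class is the denominator of a Bernoulli
polynomial. For the index gerbe we obtain an isomorphism of line bundles which
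is compatible with reparametrizations and gauge transformations.
\end{abstract}

\tableofcontents
\parskip1ex

\section{Families, loops and Chern classes}

\subsection{Geometric families and circle bundles}

We use the terminology of Bunke \cite{Bu1}. A geometric family $\cE$ over $B$
consists of a fibre bundle $M\to B$ with closed fibres, a vertical orientation,
spin structure and metric, a horizontal distribution, and a hermitean bundle
$V\to M$ with connection. We call $\cE$ even or odd according to the dimension
of the fibres. Its local index form is
$\Omega(\cE):=\int_{M/B}\hat A(\nabla^{T^vM})\ch(\nabla^V)$.

Put $S^1:=\R/\Z$. By $\cE_1$ we denote the odd family over $S^1$ given by a
projection of the flat torus $S^1\times S^1$ and a line bundle of degree one,
so that $\int_{S^1}\Omega(\cE_1)=1$.

A {\em spin circle bundle} is a fibre bundle $p:C\to S$ whose fibres are
circles, with a vertical orientation, spin structure and metric, and a
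horizontal distribution. If $\cE$ is a family over $C$, then $M\to C\to S$
underlies a family $p_!^\epsilon\cE$ over $S$, in which the metric of the
circles is multiplied by $\epsilon^{-2}$. The loop of a family $\cE$ over $B$
is the special case
$$L_\epsilon\cE:=p_!^\epsilon\ev^*\cE\ ,\qquad
LB\stackrel{p}{\longleftarrow}LB\times S^1\stackrel{\ev}{\longrightarrow}B\ ,$$
where $S^1$ has the bounding spin structure. We write $\ev_0:LB\to B$ for
evaluation at $0$.

\subsection{Chern classes of a family}

Let $\hat H^m(S)$ be the integral Deligne cohomology, i.e.\ the group of
Cheeger-Simons characters \cite{CS} with curvature of degree $m$. Let
$\hat K^*(S)$ be the differential $K$-theory of Bunke-Schick \cite{BS}. In both
theories $R$ denotes the curvature and $a$ the action of forms. A class on a
noncompact or infinite dimensional manifold is understood as the system of its
pull-backs to closed manifolds. Accordingly, $S$ will be closed and connected.

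Fibre integrals satisfy $\int p^*\phi\wedge\psi=\phi\wedge\int\psi$, and
transgression is the map
$T:=\int_{S^1}\ev^*:\hat H^m(B)\to\hat H^{m-1}(LB)$. If $x\in H^m(S,\Z)$ and the
closed form $\rho$ represents its real image, then we put
$$\langle x\rangle:=a(\rho/2)\in\hat H^{m+1}(S)\ .$$
This is the flat class with holonomy $(-1)^x$.

The Chern classes have unique natural lifts $\hat c_i:\hat K^0\to\hat H^{2i}$
with the Chern-Weil curvature, and these satisfy the Whitney sum formula
\cite[Thm.~1.1]{Bu3}. Let $\hat s_k\in\hat H^{2k}$ be the $k$-th Newton
polynomial in the $\hat c_i$, and let $\hat s_0$ be the rank. Then $\hat s_k$ is
additive and $R\hat s_k(\xi)=k!\,R(\xi)_{(2k)}$.

Let $e\in\hat K^1(S^1)$ be the class with $R(e)=dt$ and $e_{|0}=0$. For
$y\in\hat K^1(S)$ set
$$\hat g_k(y):=(-1)^k\int_{S^1}\hat c_{k+1}(y\times e)\in\hat H^{2k+1}(S)\ .$$
Up to sign this is the odd Chern class of \cite{Bu3}. Its curvature is
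$k!\,R(y)_{(2k+1)}$. Let $x_k(y)\in H^{2k+1}(S,\Z)$ be the underlying integral
class. The following lift of $x_k$ is better adapted to loops:
\begin{equation}\label{xdef}
\hat x_k:=\hat g_k+\Big\langle\sum_{i<j,\ i+j=k-1}x_i\cup x_j\Big\rangle\ .
\end{equation}

A geometric family has a class $[\cE]\in\hat K^*$ with curvature $\Omega(\cE)$.
We abbreviate $\hat s_k(\cE):=\hat s_k([\cE])$, and similarly for the other
classes. Up to the usual choice of signs, $x_0(\cE)$ is the spectral flow and
$\hat x_0(\cE)$ is the exponentiated reduced eta invariant $\tau(\cE)$. The
class $\hat s_1(\cE)$ is that of the determinant bundle $\det(\cE)$ with the
Bismut-Freed connection (see \cite{Bu2}; adding a constant family reduces this
to the case of index zero). In Proposition \ref{gerbe} we check that
$\hat x_1(\cE)$ is the index gerbe $\gerbe(\cE)$ of Lott \cite{L}.

We normalize $\det(\cE)$ so that its first Chern form is $\Omega(\cE)_{(2)}$, and
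the transgression of a gerbe so that it induces $T$. With the opposite
conventions both line bundles are dualized, and our statements are unchanged.

\subsection{Adiabatic limits and known results}

For a spin circle bundle, Bunke-Schick construct a push-forward
$\hat p_!:\hat K^*(C)\to\hat K^{*-1}(S)$ such that
\begin{equation}\label{adia}
\hat p_![\cE]=[p_!^\epsilon\cE]+a(\rho_\epsilon)\ ,\qquad
\lim_{\epsilon\to0}\rho_\epsilon=0
\end{equation}
\cite[Sec.~3]{BS}. (They shrink the fibres of $\cE$ instead of stretching the
circles. The two metrics differ by a constant factor, which does not affect the
class.) Hence the characters $\hat s_k(p_!^\epsilon\cE)$ converge on every
cycle, and their limit is
$$\hat s_k(p_!^0\cE):=\hat s_k(\hat p_![\cE])\ .$$
In the same way we define $\hat x_k(p_!^0\cE)$, $\hat s_k(L_0\cE)$ and
$\hat x_k(L_0\cE)$. In particular, $\hat s_1(L_0\cE)$ is the class of the
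adiabatic limit $\det(L_0\cE)$ of \cite{Bu1}.

The problem posed in \cite[1.3]{Bu1} is to refine the transgression of the
Chern classes of the index to Deligne cohomology. For even families the
holonomy theorem of Bismut-Freed \cite{BF} says that
$T\hat s_1(\cE)=\hat x_0(L_0\cE)$. For odd families the main theorem of
\cite{Bu1} asserts that $T\gerbe(\cE)=\det(L_0\cE)$.

Integral classes of higher degree were first constructed in \cite{L} and
\cite{Bu2}, under the assumption that the index lies in a high step of the
Atiyah-Hirzebruch filtration. The Riemann-Roch theorem of \cite{BS} (see also
Freed-Lott \cite{FL}) applies to all families in all degrees, but it concerns
characters with values in $\R/\Q$ and so does not see torsion. The
compatibility of $\hat c_i$ with $\int_{S^1}$ in \cite[Thm.~1.2]{Bu3} is verified
there for product classes $y\times e$, where it is the definition of $\hat g_k$.
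We use it only in this sense.

\subsection{Transgression in all degrees}

Our first result solves the problem for all families.

\begin{theorem}\label{loops}
Let $\cE$ be a geometric family over $B$ and let $k\ge1$.
\begin{enumerate}
\item If $\cE$ is odd, then
$$\hat s_k(L_0\cE)=
\begin{cases}
T\hat x_k(\cE)&\mbox{if $k$ is even,}\\
T\hat x_k(\cE)+\langle Tx_m(\cE)\cup\ev_0^*x_m(\cE)\rangle&\mbox{if $k=2m+1$.}
\end{cases}$$
\item If $\cE$ is even, then $k\,\hat x_{k-1}(L_0\cE)=T\hat s_k(\cE)$.
\item For every odd $k$ there is an odd family for which $\hat s_k(L_0\cE)$ is
not the transgression of any class in $\hat H^{2k+1}(B)$.
\end{enumerate}
\end{theorem}
We prove this in Subsection \ref{loopproof}.

For an odd family let $\cS$ be the flat real line bundle defined by the double
covering of square roots of $\tau(\cE)$. Its holonomy is $(-1)^{x_0(\cE)}$.

\begin{kor}\label{corr}
On a component of $LB$ whose loops have spectral flow $n$ we have
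$$\det(L_0\cE)\cong T\gerbe(\cE)\otimes\ev_0^*\cS^{\otimes n}\ .$$
The equality $\det(L_0\cE)=T\gerbe(\cE)$ holds on $LB$ if and only if the
spectral flow along every loop is even.
\end{kor}
The formula is the case $k=1$ of the theorem. If $\gamma$ has odd spectral
flow, then the last factor has holonomy $-1$ along
$s\mapsto\gamma(\cdot+s)$, which gives the second assertion. Thus the theorem of
\cite{Bu1} needs a correction. In Subsection \ref{surf} we confirm the sign by
a direct computation and locate the step at which it is lost.

\subsection{Transgression along circle bundles}\label{circ}

To take reparametrizations of loops into account one must allow nontrivial
spin circle bundles $p:C\to S$. The map $\hat p_!$ depends only on the
orientation and the spin structure. We may therefore regard $C$ as a principal
$S^1$-bundle and choose a connection form $\theta$. Let $L$ be the associated
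line bundle, $\hat u:=\hat c_1(L)$ and $u:=R(\hat u)$. Then
$p^*\hat u=-a(\theta)$ and $d\theta=-u$. We usually omit pull-backs of forms
from the notation.

The trivialization of $T^vC$ defines the {\em canonical} spin structure, which
is nonbounding on the fibres. The given spin structure differs from it by a
flat real line bundle $\Lambda\to C$. Let $(-1)^\nu$, $\nu\in\{0,1\}$, be the
holonomy of $\Lambda$ along the fibres. The connection
$\nabla^\Lambda+\pi i\nu\theta$ on $\Lambda\otimes\C$ has basic curvature and no
holonomy along the fibres. It thus descends to a line bundle with connection
$N\to S$, whose first Chern form is $\nu u/2$.

Given $y\in\hat K^1(C)$ with curvature $\omega$, define
$$\alpha:=\int_{C/S}\omega\ ,\quad\beta:=\int_{C/S}\omega\wedge\theta\ ,\quad
\bA_k:=k!\,\alpha_{(2k)}\ ,\quad\bB_k:=k!\,\beta_{(2k+1)}\ .$$
With $\Td(u):=u/(1-\mathrm e^{-u})$ we put
\begin{equation}\label{xi}
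\xi:=[N]\cup\hat p_!y+a\Big(\frac{\Td(u)-\mathrm e^{\nu u/2}}{u}\,\beta\Big)
\in\hat K^0(S)\ .
\end{equation}
Division by $u$ always takes place in formal power series.

Let $\cR$ be the ring of polynomials in variables $u,c_1,c_2,\dots$ whose
coefficients are integer-valued polynomials in a variable $n$. Define
$P_k\in\cR$ by
$$f(z):=z^n(1-c_1z^{-1}+c_2z^{-2}-\dots)\ ,\qquad
P(z)=\sum_{k\ge0}P_kz^{-k-1}:=\frac{f(z+u)-f(z)}{u\,f(z)}\ .$$
For example, $P_0=n$ and $P_1=c_1+\binom n2u$. Modulo $u$, $P_k$ is the Newton
polynomial $s_k$. For $F\in\cR$ let $\hat F\in\hat H^{ev}(S)$ be obtained by
substituting $\hat u$, the classes $\hat c_i(\xi)$ and the rank of $\xi$.
Finally, put $\bA:=\sum_k\bA_kz^{-k-1}$ and $\bB:=\sum_k\bB_kz^{-k-1}$.

\begin{theorem}\label{exact}
For every spin circle bundle and every $y\in\hat K^1(C)$, in particular for the
class of an odd family,
$$\sum_{k\ge0}z^{-k-1}\int_{C/S}\hat g_k(y)
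=\hat P(z)-a\Big(\sum_{m\ge0}\frac{u^m\,\bA^{m+1}\,\bB}{(m+2)!}\Big)\ .$$
\end{theorem}
The proof occupies Subsections \ref{red}--\ref{integ}. The $P_k$ are, up to
signs, the polynomials for a divisor in Jouanolou's Riemann-Roch theorem
without denominators \cite{J}, and the Gysin sequence explains why they appear.
The point of Theorem \ref{exact} is that it is an identity of characters. For
instance, the term of order two in Theorem \ref{loops} has zero curvature and
zero integral class.

The theorem allows us to determine how far the naive formula is from being
true. For a family $\cE$ over $C$ and $k\ge1$ define the flat class
$$\Delta_k(\cE):=
\begin{cases}
\int_{C/S}\hat x_k(\cE)-\hat s_k(p_!^0\cE)&\mbox{if $\cE$ is odd,}\\[1ex]
\int_{C/S}\hat s_k(\cE)-k\,\hat x_{k-1}(p_!^0\cE)&\mbox{if $\cE$ is even.}
\end{cases}$$
We call it the defect, and define it in the same way for all classes in
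$\hat K^1(C)$ and $\hat K^0(C)$. Write $t/(\mathrm e^t-1)=\sum b_it^i/i!$, and let
$d_k$ be the least common denominator of the coefficients of the Bernoulli
polynomial $\sum_i\binom kib_it^{k-i}$. Thus
$$d_1,d_2,d_3,\ldots=2,\ 6,\ 2,\ 30,\ 6,\ 42,\ 6,\ 30,\ 10,\ \dots$$

\begin{theorem}\label{order}
We always have $d_k\,\Delta_k(\cE)=0$. For every $k\ge1$ there are both even and
odd families for which $\Delta_k(\cE)$ has order exactly $d_k$.
\end{theorem}
We prove this in Section \ref{ord}. Related integral Riemann-Roch formulas in
ordinary cohomology are due to Madsen \cite{M} for surface bundles, and to
Osipov \cite{O} for the determinant gerbe of a line bundle on a circle bundle.

\subsection{The functorial isomorphism}

In degree two we can pass from isomorphism classes to isomorphisms. For an odd
family over $C$ the line bundle $\det(p_!^0\cE)$ is defined as in \cite{Bu1}: one
identifies the bundles $\det(p_!^\epsilon\cE)$ by parallel transport in
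$\epsilon$ and takes the limit of the connections. Let $T_C\gerbe(\cE)$ be the
line bundle with connection on $S$ obtained by transgression along the fibres
\cite[Ch.~6]{Br}. For a flat real line bundle $F\to C$ the fibrewise parallel
sections form a flat bundle of rank zero or one on $S$. Let $\Pf(F)$ be its top
exterior power.

\begin{theorem}\label{funct}
There are unitary, connection preserving isomorphisms
$$\det(p_!^0\cE)\cong T_C\gerbe(\cE)\otimes\Pf(\Lambda)\otimes\Pf(\Lambda\otimes\cS)$$
which commute with all pull-backs and with all isomorphisms of the pair
$(C,\cE)$. Such a system is unique up to one constant in $U(1)$ for each
deformation class of pairs over a point.
\end{theorem}
The isomorphisms of pairs include gauge transformations of $V$ and
reparametrizations of the circle which carry its metric and spin structure
along. The proof is given in Subsection \ref{functproof}.

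\section{Differential $K$-theory}

\subsection{The push-forward}\label{facts}

In this subsection we state the results of \cite[Secs.~2--5]{BS} that we use.
Together with (\ref{adia}) they contain all the analysis needed for Theorems
\ref{loops}, \ref{exact} and \ref{order}.
\begin{enumerate}
\item $\hat K^*$ is a functor to $\Z/2$-graded commutative rings. The sequence
$$K^{*-1}\stackrel{\ch}{\to}\Omega^{*-1}/\mathrm{im}\,d
\stackrel{a}{\to}\hat K^*\to K^*\to0$$
is exact, $R\circ a=d$, and $a(\gamma)\cup y=a(\gamma\wedge R(y))$. A class $y$
on $[0,1]\times S$ satisfies the homotopy formula
$y_{|1}-y_{|0}=a(\int_0^1i_{\partial_s}R(y)\,ds)$.
\item If a smoothing perturbation makes the Dirac operators of $\cE$
invertible, then $[\cE]=a(\eta)$. Here $\eta$ is the corresponding eta form,
normalized by $d\eta=\Omega(\cE)$.
\item Let $q:E\to S$ be a bundle with closed fibres, equipped with a vertical
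metric and $Spin^c$-structure, a horizontal distribution, and a connection on
the determinant line. Let $\hat A^c:=\hat A\,\mathrm e^{c_1/2}$ be the associated
form. There is a push-forward $\hat q_!$ which refines the topological one and
satisfies
$$R(\hat q_!y)=\int_{E/S}\hat A^c\wedge R(y)\ ,\qquad
\hat q_!a(\gamma)=a\Big(\int_{E/S}\hat A^c\wedge\gamma\Big)\ .$$
It is compatible with pull-back and composition, and
$\hat q_!(q^*\zeta\cup y)=\zeta\cup\hat q_!y$.
\item Suppose that $E$ is the fibrewise boundary of $W\to S$ and that the
geometry extends, as a product near $E$. Then for $Y\in\hat K^*(W)$ we have the
bordism formula $\hat q_!(Y_{|E})=\pm a(\int_{W/S}\hat A^c\wedge R(Y))$.
\end{enumerate}
We use composition only for coverings and products, where no transgression
form occurs. Integration in $\hat H^*$ has the analogous properties, with
$\hat A^c$ replaced by $1$ \cite{BB}. For a spin circle bundle $\hat A^c=1$. By
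the homotopy formula, $\hat p_!$ is therefore independent of the metric and the
horizontal distribution, as claimed in Subsection \ref{circ}.

\subsection{Variation of the Chern classes}

Put $\hc:=\sum_i(-1)^i\hat c_i$, so that
$\sum_k\hat g_k(y)=-\int_{S^1}\hc(y\times e)$. Let $\Gamma$ be the operator which
annihilates functions and multiplies forms of degree $2j-1$ and $2j$ by
$(j-1)!$ for $j\ge1$. Then $R\hc(Y)=\exp(-\Gamma R(Y))$. The homotopy formula for
$Y+a(s\gamma)$ gives
\begin{equation}\label{var}
\hc(Y+a(\gamma))=\hc(Y)
-a\Big(\int_0^1\Gamma\gamma\wedge\mathrm e^{-\Gamma(R(Y)+s\,d\gamma)}\,ds\Big)\ .
\end{equation}
In the same way,
\begin{equation}\label{lin}
\hat s_k(\xi+a(\gamma))=\hat s_k(\xi)+a(k!\gamma_{(2k-1)})\ ,\quad
\hat x_k(y+a(\gamma))=\hat x_k(y)+a(k!\gamma_{(2k)})\ .
\end{equation}

The next lemma is the uniqueness argument of \cite{CS} and \cite{Bu3}.

\begin{lem}\label{rigid}
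Suppose that to every $(C\to S,\theta)$ and every $\xi\in\hat K^0(S)$ we assign a
flat class in $\hat H^{2k}(S)$ or in $\hat K^0(S)$, compatibly with pull-backs.
Then this class is zero.
\end{lem}
\proof
Any two connections, and any two lifts of a class in $K^0(S)$, are restrictions
of such data on $S\times S^1$ to two slices. Flat classes are homotopy
invariant, so only the topological data matter. We may thus assume that the
data are pulled back from the product of a complex projective space and a
complex Grassmannian. The cohomology and $K$-theory of this product are even
and torsion free. Hence it carries no nonzero flat class of even degree.
\hB

\begin{lem}\label{susp}
For $\zeta\in\hat K^1(S)$ and $k\ge1$ we have
$\int_{S^1}\hat s_k(\zeta\times e)=k\,\hat x_{k-1}(\zeta)$.
\end{lem}
\proof
Let $\iota\in\hat H^1(S^1)$ be the identity map. Recall that $\iota^2=a(dt/2)$
\cite{CS} and that $\iota^3=0$. Put $w_{i+1}:=\hat g_i(\zeta)\times\iota$. The
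classes $\hc(\zeta\times e)$ and $1-\sum w_i$ have the same curvature, the same
restriction to $S\times\{0\}$ and the same integral over $S^1$. They are
therefore equal, by the K\"unneth formula for $\R/\Z$-cohomology. Triple
products of the $w_i$ vanish, so Newton's formula reads
$\hat s_k(\zeta\times e)=kw_k+\sum_{i+j=k}i\,w_iw_j$. Integration gives
$$k\,\hat g_{k-1}+\Big\langle\sum_{i+j=k-2}(i+1)\,x_i\cup x_j\Big\rangle\ .$$
In real cohomology the $x_i$ anticommute, and $i-j\equiv k$ modulo two. The
assertion follows from (\ref{xdef}).
\hB

\section{The transgression formula}

\subsection{Reductions}\label{red}

In this subsection we reduce Theorem \ref{exact} to the case where the spin
structure is the canonical one and $\omega$ is invariant.

Let $\hat p_!^{\,can}$ be the push-forward for the canonical spin structure. By
construction $\hat p_!y=\hat p_!^{\,can}([\Lambda\otimes\C]\cup y)$. The bundle
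$\Lambda\otimes p^*N$ is trivial with connection $d+\pi i\nu\theta$. By the
homotopy formula its class is $1-a(\theta\,(\mathrm e^{\nu u/2}-1)/u)$. Hence
$$[N]\cup\hat p_!y=\hat p_!^{\,can}y+a\Big(\frac{\mathrm e^{\nu u/2}-1}{u}\,\beta\Big)\ .$$
Consequently
\begin{equation}\label{xican}
\xi=\hat p_!^{\,can}y+a\Big(\frac{\Td(u)-1}{u}\,\beta\Big)
\end{equation}
does not depend on the spin structure. Until the end of Subsection \ref{integ}
we use the canonical one.

We next compare curvatures. We have $d\alpha=0$ and $d\beta=u\alpha$, so that
$R(\xi)=\Td(u)\alpha$. With $\partial:=d/dz$ define series over $\cR\otimes\Q$ by
$$s(z)=\sum s_kz^{-k-1}:=\frac{f'(z)}{f(z)}\ ,\qquad
A(z)=\sum A_kz^{-k-1}:=\frac{\log(1+uP(z))}{u}\ .$$
Taylor's formula gives $A=\frac{\mathrm e^{u\partial}-1}{u\partial}\,s$. Inverting
this operator we obtain
\begin{equation}\label{sA}
s_k=\sum_{i=0}^k(-1)^i\binom ki b_i\,u^iA_{k-i}\ .
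\end{equation}
The forms $R\hat s_k(\xi)=k!(\Td(u)\alpha)_{(2k)}$ and $\bA_k$ satisfy the same
triangular system. Thus substitution of curvature forms sends $A_k$ to $\bA_k$,
and
\begin{equation}\label{curvP}
R(\hat P)=\frac{\mathrm e^{u\bA}-1}{u}\ .
\end{equation}
Since $d\bB=u\bA$, both sides of Theorem \ref{exact} have curvature $\bA$.

Their difference is thus flat, and it is compatible with pull-backs. By
homotopy invariance it does not change if we replace $y$ by $y+a(\gamma)$. A
closed form on $C$ is cohomologous to its average. We may therefore assume
that
$$\omega=\beta+\alpha\wedge\theta\ .$$

\subsection{A bordism}\label{bord}

The left hand side of Theorem \ref{exact} is an integral over the torus bundle
$C\times S^1$. We now replace this bundle by a bundle of spheres.

Let $S^1$ act on $\C\times\R$ by rotation. Let $W_0$ be the unit ball with a
small open invariant solid torus removed, and put $W:=C\times_{S^1}W_0$. The
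boundary of $W$ consists of $C\times S^1$ and a sphere bundle $q:E\to S$. The
complement of the axis in $W$ is $C\times O$. Here $O$ is a half disc from which
the diameter and a small open disc have been removed. Its boundary consists of
an inner circle and an outer arc.

Choose a smooth map $\phi:O\to S^1$ which is a diffeomorphism on the inner
circle and is zero outside a compact set $O_1$. For example, take a map which
winds once across an arc joining the two boundary components, and deform it
near the inner circle. We assume that $O_1$ meets the outer arc in an interval.
Orient $\partial O$ as a boundary, so that $d\phi$ has integral $1$ over the
outer arc and $-1$ over the inner circle. Orient the fibres of $W$ so that
$C\times\partial O$ gets the product orientation.

On $E$ we can write $\phi=-\lambda$ modulo $\Z$. The real function $\lambda$ is $0$
near one of the two sections of poles, say $\sigma_0$, and $1$ near the other
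one, $\sigma_1$. We have $\int_{E/S}d\lambda\wedge\theta=1$.

The bundle $TW_0=\C\oplus\R$ has an equivariant $Spin^c$-structure with
determinant line $\C$. Off the axis this line has the invariant radial unit
section. The section reduces the structure to an equivariant spin structure,
i.e.\ to the product of the nonbounding one on $S^1$ with a spin structure on
$O$. Choose an invariant metric on $W_0$ and an invariant connection on the
determinant line, both of product type near the boundary. We require that near
$S^1\times O_1$ the metric is a product of metrics on the two factors and the
radial section is parallel.

Together with $\theta$ these choices induce the geometry on $W\to S$ required in
Subsection \ref{facts}. Near $C\times O_1$ we have $\hat A^c=1$. Along the axis
the vertical bundle is $L\oplus\R$ and the determinant line is $L$. Hence
$\sigma_1^*\hat A^c=\Td(u)$.

\begin{lem}\label{Y}
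There is a class $Y\in\hat K^0(E)$ such that
$$R(Y)=d\lambda\wedge\omega\ ,\quad\sigma_0^*Y=0\ ,\quad\hat q_!Y=\hat p_!y\ ,\quad
-\int_{E/S}\hc(Y)=\sum_k\int_{C/S}\hat g_k(y)\ .$$
\end{lem}
\proof
The class $y\times e$ vanishes on $C\times\{0\}$. We can therefore write it as
$[F]-\mathrm{rank}\,F+a(\rho)$, where $F$ is a hermitean bundle with connection
whose restriction to $C\times\{0\}$ is trivial, including the connection. Then
$a(\rho_{|C\times\{0\}})=0$. After subtracting the pull-back of this restriction
we may assume that $\rho_{|C\times\{0\}}=0$.

The pull-backs of $F$ and $\rho$ by $\mathrm{id}\times\phi$ are trivial outside
$C\times O_1$, and so they extend across the axis. They define a class
$\tilde Y\in\hat K^0(W)$ with curvature $\omega\wedge d\phi$, which vanishes near
the axis and restricts to $y\times e$ on the inner boundary. Put
$Y:=\tilde Y_{|E}$. The first two assertions are clear.

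The forms $\hat A^c\wedge R(\tilde Y)=\omega\wedge d\phi$ and
$R\hc(\tilde Y)=1-\Gamma(\omega\wedge d\phi)$ have degree at most one along $O$.
Their integrals over the fibres of $W$ thus vanish. The bordism formulas in
$\hat K$ and $\hat H$ now give the last two assertions. Here we use that the
push-forward of $y\times e$ to $C$ is $y$. Indeed, for either spin structure the
push-forward of $e$ is $1\in\hat K^0(pt)=\Z$, as one sees from its curvature.
\hB

\subsection{The class on the sphere bundle}

In this subsection we determine $Y$. Let $H$ be the trivial line bundle on the
complement of $\sigma_1$, with connection $d-2\pi i\lambda\theta$. Near $\sigma_1$
it is the restriction of $q^*L^{-1}$, so it extends to $E$. It is trivial along
$\sigma_0$, and its first Chern form is
$$h=d(\lambda\theta)=d\lambda\wedge\theta-\lambda u\ .$$

The forms $h$ and $\hat A^c$ on $E$ are Chern-Weil images of equivariantly
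closed forms on the sphere (see \cite[Ch.~7 and 10.7]{BGV}). Let $r$ be a
coordinate on the outer arc, running from $\sigma_0$ to $\sigma_1$. Such a form
is $G=G_0(r,u)+G_1(r,u)\,dr\wedge\theta$, where $\partial_rG_0+uG_1=0$ as power
series in $u$. Its fibre integral over a zone $r_0\le r\le r_1$ is therefore
$(G_0(r_0,u)-G_0(r_1,u))/u$. Let $E_1\subset E$ be the disc bundle around
$\sigma_1$ which is bounded by $C\times O_1$. We obtain
\begin{equation}\label{caps}
\int_{E_1/S}\hat A^c=\frac{1-\Td(u)}{u}\ ,\qquad
\int_{E/S}\hat A^c\,(\mathrm e^h-1)=\frac{\Td(u)(1-\mathrm e^{-u})}{u}=1\ .
\end{equation}
The second equation and Lemma \ref{rigid} show that $\hat q_!([H]-1)=1$.

Put
$$\psi:=\frac{1-\mathrm e^{-\lambda u}}{1-\mathrm e^{-u}}\ ,\qquad
\gamma:=\lambda\beta+(\lambda-\psi)\,\alpha\wedge\theta\ ,\qquad
Y_0:=q^*\xi\cup([H]-1)\ .$$
The form $\gamma$ is smooth on $E$, since it is $0$ near $\sigma_0$ and $\beta$
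near $\sigma_1$. From $R(\xi)=\Td(u)\alpha$ we get
\begin{equation}\label{RY0}
R(Y_0)=-u\psi\alpha+\alpha\,d\psi\wedge\theta=d(\psi\,\alpha\wedge\theta)\ .
\end{equation}

\begin{lem}\label{model}
$Y=Y_0+a(\gamma)$.
\end{lem}
\proof
Let $Z:=Y-Y_0-a(\gamma)$. Since $\gamma=\lambda\omega-\psi\alpha\wedge\theta$,
equation (\ref{RY0}) gives $R(Z)=0$. Clearly $\sigma_0^*Z=0$.

Only $E_1$ contributes to $\int_{E/S}\hat A^c\wedge\gamma$. Indeed, $\gamma$
vanishes on the opposite disc bundle, and in between $\hat A^c=1$ while $\gamma$
does not contain $dr$. By (\ref{caps}) and (\ref{xican}),
$$\hat q_!(Y_0+a(\gamma))=\xi+a\Big(\frac{1-\Td(u)}{u}\,\beta\Big)=\hat p_!y\ .$$
Thus $\hat q_!Z=0$.

These three properties imply $Z=0$. First, $K^0(E)$ is free over $K^0(S)$ on $1$
and $H-1$, and the two coordinates are detected by $\sigma_0^*$ and $q_!$. Hence
$Z=a(\rho)$ for a closed form $\rho$. By the Leray-Hirsch theorem, $\rho$ is
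cohomologous to $\rho_0+\rho_1(\mathrm e^h-1)$ with closed forms $\rho_i$ on $S$.
Thus
$$Z=q^*a(\rho_0)+q^*a(\rho_1)\cup([H]-1)\ .$$
Applying $\sigma_0^*$ and then $\hat q_!$ we find $a(\rho_0)=0$ and $a(\rho_1)=0$.
\hB

\subsection{Integration of the Chern class}\label{integ}

We now finish the proof of Theorem \ref{exact}. The power of $z$ only records
the degree, so we set $z=1$. Let
$$X(\lambda):=\sum_kk!\,(\psi\alpha)_{(2k)}\ ,\qquad X':=\partial_\lambda X\ .$$
Then $X(0)=0$ and $X(1)=\bA$. By (\ref{RY0}) we have
$-\Gamma R(Y_0)=uX-X'\,d\lambda\wedge\theta$. Hence the curvature of
$-\int_{E/S}\hc(Y_0)$ is
$$\int_0^1X'\mathrm e^{uX}d\lambda=\frac{\mathrm e^{u\bA}-1}{u}\ .$$
This computation and (\ref{curvP}) hold for an arbitrary $\xi\in\hat K^0(S)$ if we
define $\alpha:=R(\xi)/\Td(u)$. So Lemma \ref{rigid} applies, and
\begin{equation}\label{main1}
-\int_{E/S}\hc(Y_0)=\hat P\ .
\end{equation}

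It remains to compute the correction term in (\ref{var}). We have
\begin{align*}
\Gamma\gamma&=\lambda\bB+(\lambda\bA-X)\,\theta\ ,\\
-\Gamma(R(Y_0)+s\,d\gamma)&=(1-s)uX
-d\lambda\wedge\big(s\bB+((1-s)X'+s\bA)\,\theta\big)\ .
\end{align*}
The coefficient of $d\lambda\wedge\theta$ in
$\Gamma\gamma\wedge\exp(-\Gamma(R(Y_0)+s\,d\gamma))$ is therefore
$$-\bB\,\big(sX+\lambda(1-s)X'\big)\,\mathrm e^{(1-s)uX}\ .$$
Expanding the exponential and integrating over $s\in[0,1]$ gives
$$-\bB\sum_{m\ge0}\frac{u^m\big(X^{m+1}+(m+1)\lambda X^mX'\big)}{(m+2)!}
=-\bB\,\partial_\lambda\sum_{m\ge0}\frac{u^m\lambda X^{m+1}}{(m+2)!}\ .$$
We integrate over $\lambda\in[0,1]$. By Lemma \ref{model}, (\ref{var}) and
(\ref{main1}),
$$-\int_{E/S}\hc(Y)=\hat P-a\Big(\sum_{m\ge0}\frac{u^m\bA^{m+1}\bB}{(m+2)!}\Big)\ .$$
In view of Lemma \ref{Y} this is Theorem \ref{exact}.
\hB

\subsection{The case of loops}\label{loopproof}

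In this subsection we prove Theorem \ref{loops}. After pull-back along a map
$S\to LB$ we have $C=S\times S^1$, with $\theta=dt$ and the bounding spin
structure. Then $\hat u=0$, $\nu=1$ and $N$ is trivial. The series
$(\Td(u)-\mathrm e^{u/2})/u$ has no constant term, so $\xi=\hat p_!y$. Theorem
\ref{exact} becomes
\begin{equation}\label{triv}
\int_{S^1}\hat g_k(y)=\hat s_k(\hat p_!y)-a\Big(\frac12\sum_{i+j=k-1}\bA_i\bB_j\Big)\ .
\end{equation}
The class $x_i(y)$ is represented by $\bB_i+\bA_i\,dt$. Hence $\bA_i$ represents
$\int_{S^1}x_i$ and $\bB_i$ represents the restriction of $x_i$ to
$S\times\{0\}$. Moreover, $\bA_j\bB_i-\bA_i\bB_j$ represents
$\int_{S^1}x_i\cup x_j$. Passing from $\hat g_k$ to $\hat x_k$ therefore cancels
exactly the terms with $i\ne j$ in (\ref{triv}). This proves part~1.

Now let $C\to S$ be any spin circle bundle and let $w\in\hat K^0(C)$. The
curvature of $w\times e$ is a multiple of $dt$. Thus
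$\hat x_k(w\times e)=\hat g_k(w\times e)$, and (\ref{triv}) for $C\times S^1\to C$
gives
$$\int_{S^1}\hat x_k(w\times e)=\hat s_k(w)\ .$$
The push-forward of $w\times e$ along the other circle bundle
$C\times S^1\to S\times S^1$ is $-\hat p_!w\times e$. Interchanging the two fibre
integrals also produces a sign. With Lemma \ref{susp} we conclude that
\begin{equation}\label{evenodd}
\Delta_k(w)=-\int_{S\times S^1/S}\Delta_k(w\times e)\ .
\end{equation}
So Theorem \ref{exact} also computes the defect of even classes. In the case of
loops the forms $\bA_i$ and $\bB_j$ of $w\times e$ both contain the factor $dt$
of the auxiliary circle. Hence $\Delta_k(w\times e)=0$ by (\ref{triv}). This
proves part~2.

For part~3 let $k=2m+1$ and $B:=\C P^{k-1}\times S^1$. Let $\cE$ be the pull-back
of $\cE_1$, twisted by the hyperplane bundle. If $v$ is the hyperplane class,
then $x_m(\cE)=v^m\,dt$. Consider the map
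$$S:=\C P^{k-1}\times S^1\to LB\ ,\qquad(b,s)\mapsto\big(t\mapsto(b,s+t)\big)\ .$$
It pulls $Tx_m\cup\ev_0^*x_m$ back to the generator $v^{k-1}ds$ of
$H^{2k-1}(S,\Z)$. Since $\dim B=2k-1$, we have $\hat H^{2k+1}(B)=0$. So every
transgressed class vanishes, whereas by part~1 the value of $\hat s_k(L_0\cE)$ on
$S$ is $1/2$.
\hB

\section{The order of the defect}\label{ord}

\subsection{The defect as a polynomial}

In this and the next subsection $y\in\hat K^1(C)$, and the spin structure is the
canonical one. We study the class
$$\delta_k:=\int_{C/S}\hat g_k(y)-\hat s_k(\hat p_!y)\ .$$
By (\ref{xdef}) we have $2\delta_k=2\Delta_k(y)$.

By (\ref{sA}), $\cR\otimes\Q$ is the polynomial ring $\Q[u,A_0,A_1,\dots]$. Let
$\mathfrak a$ be the ideal generated by the $A_j$, or equivalently by $n$ and the
$c_j$. Define a $\Q[u]$-linear map $\kappa:\mathfrak a\to\Omega^{odd}(S)$ by
$$\kappa(A_{j_1}\cdots A_{j_m}):=
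\frac1m\sum_{i=1}^m\bA_{j_1}\cdots\bB_{j_i}\cdots\bA_{j_m}\ .$$
For $F\in\cR\cap\mathfrak a$ put
$$\Phi(F):=\hat u\cup\hat F-a(\kappa F)\ .$$
The map $\Phi$ is additive. We apply $\kappa$ and $\Phi$ to series in $z^{-1}$
coefficientwise. Note that $\kappa(A(z)^m)=\bA^{m-1}\bB$. The series
$Q=\sum Q_kz^{-k-1}:=(P-s)/u$ has coefficients in $\cR\cap\mathfrak a$.

\begin{lem}\label{PhiQ}
$\delta_k=\Phi(Q_k)$.
\end{lem}
\proof
Since $P=(\mathrm e^{uA}-1)/u$, Theorem \ref{exact} says that
$$\int_{C/S}\hat g_k(y)=\hat P_k-a\big(\kappa((P_k-A_k)/u)\big)\ .$$
By (\ref{xican}), (\ref{lin}) and (\ref{sA}),
$$\hat s_k(\hat p_!y)=\hat s_k(\xi)-a\big(\kappa((s_k-A_k)/u)\big)\ .$$
Subtract the second equation from the first.
\hB

Let $\mathfrak p\subset\cR$ be the ideal generated by the $P_j$. Let $\cJ$ be the
additive group generated by $u\mathfrak p$ and by the coefficients of $P$ and of
$P^2$.

\begin{lem}\label{PhiJ}
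$\Phi$ vanishes on $\cJ$.
\end{lem}
\proof
From $p^*\hat u=-a(\theta)$ and the projection formula we get
$\hat u\cup\int_{C/S}\hat g_k(y)=a(\bB_k)$. Multiplication of Theorem \ref{exact}
by $\hat u$ therefore gives
$$\hat u\cup\hat P=a\Big(\sum_{m\ge0}\frac{u^m\bA^m\bB}{(m+1)!}\Big)=a(\kappa P)\ .$$
Thus $\Phi(P)=0$. Since $P$ is a power series in $A$ without constant term, we
have $\kappa(P^2)=R(\hat P)\,\kappa(P)$. Hence $\Phi(P^2)=0$.

Finally, $d(\bB_i\bB_j)=u(\bA_i\bB_j-\bB_i\bA_j)$. After multiplication by $u$,
the $m$ summands in the definition of $\kappa$ thus agree modulo exact forms.
For $G\in\cR$ it follows that
$$\Phi(uGP_j)=a\big(u\,R(\hat G)\,\kappa(P_j)-u\,\kappa(GP_j)\big)=0\ .$$
\hB

\subsection{Two annihilators}

We use the theorem of von Staudt-Clausen: the denominator of $b_i$, $i\ge1$, is
square-free, and an odd prime $l$ divides it if and only if $l-1$ divides $i$.
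Note that $d_k$ is even, as one sees from the coefficient $kb_1$ for odd $k$ and
$b_k$ for even $k$. The use of digit sums to control such denominators is
familiar from Kellner-Sondow \cite{KS}.

\begin{prop}\label{ann}
$d_kQ_k\in\cJ$, and hence $d_k\,\Delta_k(y)=0$.
\end{prop}
\proof
We first show that $Q_k$ has finite, square-free order in $\cR/\cJ$. The
operators $\partial^{[i]}:=\partial^i/i!$ preserve integrality. Inverting
$fP=u^{-1}(\mathrm e^{u\partial}-1)f$ gives
$f'=\sum_ib_iu^i\partial^{[i]}(fP)$. Since $b_1=-1/2$ and $s=P-uQ$, we obtain
$$Q=\frac12\big(P'+P^2-uQP\big)-\sum_{i\ge2}b_i\,u^{i-1}f^{-1}\partial^{[i]}(fP)\ .$$
The series in the first bracket has coefficients in $\cJ$. By the Leibniz rule
$f^{-1}\partial^{[i]}(fP)$ has coefficients in $\mathfrak p$, and it is
$O(z^{-i-1})$. So the order of $Q_k$ divides the least common denominator of
$b_1,\dots,b_k$, which is square-free.

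It remains to show that a prime $l\nmid d_k$ does not divide this order. For
this we need a second relation. Define $r_j$ by
$\sum_jr_jz^{-j-2}:=PP'/(1+uP)$. Then $r_j\in\mathfrak p$. Also $2r_j\in\cJ$,
because $2PP'=(P^2)'$. From $A'=P'/(1+uP)$ we get
$$(j+1)A_j=(j+1)P_j+ur_j\ .$$
Multiply (\ref{sA}) by $k+1$ and use $(k+1)\binom ki=\binom{k+1}i(k+1-i)$. The
result is
$$-(k+1)Q_k=r_k+\sum_{i=1}^k(-1)^i\binom{k+1}ib_i\;
u^{i-1}\big((k+1-i)P_{k-i}+ur_{k-i}\big)\ .$$
Each of the polynomials $u^{i-1}((k+1-i)P_{k-i}+ur_{k-i})$ belongs to $\cJ$.
Hence $2(k+1)D\,Q_k\in\cJ$, where $D$ is the least common denominator of the
numbers $\binom{k+1}ib_i$, $1\le i\le k$.

Let $l\nmid d_k$. Then $l$ is odd. Let $|m|$ denote the sum of the digits of $m$
in base $l$, so that $|m|\equiv m$ modulo $l-1$. Suppose that $|k|\ge l-1$. Choose
$i$ with $|i|=l-1$ whose digits are bounded by those of $k$. Then $l-1$ divides
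$i$, and $l\nmid\binom ki$ by Lucas' theorem. So $l$ divides the denominator of
$\binom kib_i$, a contradiction.

Thus $|k|<l-1$. It follows that $l\nmid k+1$ and $|k+1|\le l-1$. If $1\le i\le k$
and $l-1$ divides $i$, then $|i|+|k+1-i|\ge l>|k+1|$. The addition of $i$ and
$k+1-i$ then involves a carry, and $l$ divides $\binom{k+1}i$. Hence
$l\nmid2(k+1)D$, as required.

The last assertion follows from Lemmas \ref{PhiQ} and \ref{PhiJ}, since $d_k$ is
even.
\hB

\subsection{The general case and optimality}

We now complete the proof of Theorem \ref{order}. Consider an odd class $y$ and
an arbitrary spin structure.

If $\nu=0$, then $2\hat c_1(N)=0$ and $\hat p_!y=[N]\cup\hat p_!^{\,can}y$. By Lemma
\ref{rigid}, for every line bundle $N$ and every $\zeta\in\hat K^0(S)$,
$$\hat s_k([N]\cup\zeta)=\sum_i\binom ki\hat c_1(N)^i\cup\hat s_{k-i}(\zeta)\ .$$
So the defect differs from that for the canonical spin structure by a class of
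order at most two.

If $\nu=1$, then the unit vectors of $\Lambda$ form a circle bundle
$\tilde C\to S$ which covers $C$ twice. Give it the canonical spin structure,
and let $\tilde y$ be the pull-back of $y$. The push-forward of $1$ along the
covering is $1+[\Lambda\otimes\C]$. Hence the push-forward of $\tilde y$ to $S$ is
$\hat p_!^{\,can}y+\hat p_!y$. Fibre integrals in $\hat H^*$ are doubled, so
$$\Delta_k(y)=\Delta_k^{can}(\tilde y)-\Delta_k^{can}(y)\ .$$

In both cases Proposition \ref{ann} gives $d_k\Delta_k(y)=0$. For even classes
the same follows from (\ref{evenodd}).

For optimality let $S:=\C P^k\times\C P^k$. Let $L$ and $V$ be the two hyperplane
bundles, with first Chern forms $u$ and $v$. Let $C$ be the circle bundle of $L$
with the canonical spin structure. The bordism formula for $E_1$ and
(\ref{caps}) give
\begin{equation}\label{one}
\hat p_!(1)=\pm a\Big(\frac{\Td(u)-1}{u}\Big)\ .
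\end{equation}
This is a version of the known formula for the eta form of a circle bundle, see
Zhang \cite{Z}. Regard $p^*V$ as an even family whose fibres are points. We
have $\int_{C/S}\hat s_k(p^*V)=0$ and $\hat p_![p^*V]=[V]\cup\hat p_!(1)$. By
(\ref{lin}),
$$\Delta_k(p^*V)=\pm a\Big(\sum_{i=1}^k(-1)^i\binom kib_i\,u^{i-1}v^{k-i}\Big)\ .$$
The monomials in this sum form a basis of $H^{2k-2}(S,\Z)$. Hence the class has
order exactly $d_k$.

The odd family $p^*V\times\cE_1$ over $C\times S^1$ has the same class in $K^1$ as
$[p^*V]\times e$. By homotopy invariance it has the same defect. By
(\ref{evenodd}) the order of this defect is a multiple of $d_k$, and so it is
equal to $d_k$.
\hB

\section{The index gerbe}

\subsection{The class of the index gerbe}

We take Lott's construction \cite{L} for the covering by the sets $U_\lambda$,
$\lambda\in\R$, on which $\lambda$ is not an eigenvalue of the Dirac operator $D$.
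The perturbation on $U_\lambda$ is a function of $D$ with the sign of $D-\lambda$.
For $\lambda<\mu$ the line bundle on $U_\lambda\cap U_\mu$ is, up to duality, the
top exterior power of the spectral subspace of $(\lambda,\mu)$. Let
$n_{\lambda\mu}$ be the rank of this subspace. These ranks form a \v Cech cocycle
for the spectral flow. The product of the lines is the wedge product, and the
curvings are the two-form components of eta forms.

If the index vanishes and $\eta$ is the eta form of an invertible smoothing
perturbation, then
\begin{equation}\label{tamed}
\gerbe(\cE)=a(\eta_{(2)})\ .
\end{equation}
This is the comparison with Lott's gerbe in \cite{Bu2}. We need it only over
closed oriented surfaces, where it also follows from the deformation argument
of \cite[4.1 and 4.4]{Bu1}.

\begin{prop}\label{gerbe}
For every odd family, $\gerbe(\cE)=\hat x_1(\cE)$.
\end{prop}
\proof
Both classes have curvature $\Omega(\cE)_{(3)}$ by \cite[Thm.~1]{L}. We may
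therefore assume that the base is a closed oriented surface $\Sigma$. As in
\cite[4.5]{Bu1} we cancel the spectral flow. Choose $g:\Sigma\to S^1$ such that
$\cE':=g^*\cE_1$ satisfies $x_0(\cE')=-x_0(\cE)$. Since
$K^1(\Sigma)\cong H^1(\Sigma,\Z)$, the fibrewise union $\cE''$ of $\cE$ and $\cE'$
has index zero. Thus $[\cE]=-g^*[\cE_1]+a(\eta)$, where $\eta$ is an eta form of
$\cE''$. Since $\hat H^3(S^1)=0$, equations (\ref{lin}) and (\ref{tamed}) give
$$\hat x_1(\cE)=a(\eta_{(2)})=\gerbe(\cE'')\ .$$

The line bundles of $\cE''$ are the tensor products of those of $\cE$ and $\cE'$,
and the curvings add. For $\lambda<\mu<\rho$ the products differ by the sign
$(-1)^{n'_{\lambda\mu}n_{\mu\rho}}$, which comes from reordering wedge products.
The exponent represents $x_0(\cE')\cup x_0(\cE)=-x_0(\cE)^2=0$, so this sign is a
coboundary. Hence $\gerbe(\cE'')=\gerbe(\cE)+\gerbe(\cE')$. The last summand is
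pulled back from $S^1$ and therefore vanishes.
\hB

\subsection{Holonomy on spin surfaces}\label{surf}

In this subsection we give two checks of the sign in Corollary \ref{corr} which
do not use Theorem \ref{exact}.

First consider $\cE_1$ and the loops $t\mapsto s+t$, $s\in S^1$. They define a
family of flat tori of index $\pm1$ over the $s$-circle. Deform the horizontal
vector $\partial_s$ linearly to $\partial_s-\partial_t$. The vertical bundle of the
deformation is flat, and the twisting bundle is pulled back from a surface. So
the determinant bundle of the deformation is flat, and the holonomy does not
change. The new family is the mapping torus of the translation $t\mapsto t+1$,
which acts by $-1$ on spinors for the bounding spin structure. Thus
$\det(L_\epsilon\cE_1)$ has holonomy $-1$ for every $\epsilon$, whereas every
gerbe with connection on $S^1$ is trivial.

The second check works for surfaces of any genus. Let $\cE$ be an odd family
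over a closed spin surface $\Sigma$, and let $\pi:\Sigma\to pt$. Then
$\hat\pi_![\cE]\in\hat K^1(pt)=\R/\Z$ is the adiabatic limit of the reduced eta
invariant of the total space, with the sign convention of \cite{BS}. Let
$g:\Sigma\to S^1$ represent $x_0(\cE)$, and let
$\mathfrak q\in\Omega_1^{spin}=\Z/2$ be the class of a regular fibre of $g$.

\begin{prop}
$\hat\pi_![\cE]=\gerbe(\cE)(\Sigma)+\mathfrak q/2$.
\end{prop}
\proof
Write $[\cE]=g^*e+a(\gamma)$. By Proposition \ref{gerbe} and (\ref{lin}) we have
$\gerbe(\cE)(\Sigma)=\int_\Sigma\gamma=\hat\pi_!a(\gamma)$. By the bordism formula,
$\hat\pi_!g^*e$ defines a homomorphism on
$\Omega_2^{spin}(S^1)=\Omega_2^{spin}\oplus\Omega_1^{spin}$. It vanishes on the
first summand because $e_{|0}=0$. The second summand is generated by the
projection to $S^1$ from the product of a nonbounding circle with $S^1$. There
the value is $1/2$, by (\ref{one}) over a point.
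\hB

In \cite[4.5]{Bu1} a map from the torus to $S^1$ is extended over a solid torus.
If $\mathfrak q=1$, then the spin structure does not extend. This happens for
$g(s,t)=s+t$ when both circles have the bounding spin structure.

\subsection{Construction of the isomorphism}\label{functproof}

Finally we prove Theorem \ref{funct}. Let $\mathcal N$ be the line bundle of
homomorphisms from the left hand side to the right hand side. As a hermitean
line bundle with connection it is functorial for pull-backs and isomorphisms
of $(C,\cE)$. For the gerbe this holds because we use the covering by all
$U_\lambda$.

We first show that $\mathcal N$ has trivial holonomy if $S=S^1$. In this case we
can trivialize $C$ and take $\theta=dt$. Let $(-1)^\mu$ be the holonomy of
$\Lambda$ along $S\times\{0\}$. Let $n$ and $m$ be the values of $x_0(\cE)$ on a
fibre and on $S\times\{0\}$. By (\ref{xi}) and Theorem \ref{exact},
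$$\Delta_1(\cE)=n\,\hat c_1(N)+a\Big(\frac{1-\nu-n}{2}\,\bB_0\Big)\ .$$
This class has holonomy $(-1)^{n\mu+(1+\nu+n)m}$. The holonomies of
$\Pf(\Lambda)$ and $\Pf(\Lambda\otimes\cS)$ are $(-1)^{(1+\nu)\mu}$ and
$(-1)^{(1+\nu+n)(\mu+m)}$. Their product is the same sign. By Proposition
\ref{gerbe} this proves the claim.

A deformation between two pairs over a point is a pair over $[0,1]$ together
with identifications at the ends. After pull-back by a reparametrization of the
interval it is constant near the ends, and this does not affect parallel
transport in $\mathcal N$. Two deformations with the same ends can then be glued
to a pair over $S^1$. By the claim, the parallel transport depends only on the
ends.

In each deformation class choose one pair and a unit vector in its line
$\mathcal N$. Transport gives a unit vector for every pair over a point. These
vectors are preserved by isomorphisms, since an isomorphism is a special
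deformation. For a pair over a manifold $S$ they form a section of $\mathcal N$
which is parallel along every path, and hence smooth and parallel. This is the
required system of isomorphisms. Conversely, every such system is determined by
its values on the chosen pairs.
\hB

\end{document}
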